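\documentclass[reqno]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathbb F}}
\newcommand\Gal{{\rm Gal}}
\newcommand\QED{$\quad\square$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Galois Conjugacy of Parabolic Unicritical Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A polynomial map of degree $n\ge 2$ with a single critical point is affinely
conjugate to some $z\mapsto z^n+c$, or equally well to some
$$ g_b(w)~=~(w^n+b)/n~. $$
Its conjugacy class is described by the number $\widehat b=b^{n-1}=n^nc^{n-1}$.
Milnor \cite{M2} showed that $b$ is an algebraic integer whenever $g_b$ has a
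parabolic orbit, and asked whether the period and the ray period of this orbit
determine $\widehat b$ up to Galois conjugacy. For $n=2$, a positive answer
had been conjectured by Morton and Vivaldi \cite{MV}.

We will see that the answer is negative in general, because there is a third
invariant, which is trivial when $n=2$. The main result is that the three
invariants do classify parabolic maps up to Galois conjugacy, in every degree
and for every period, once the ray period exceeds an exponential function of
the period.

These results are stated in \S\ref{s1} and proved in \S\ref{s2}, using the
Hodge index theorem on a family of arithmetic surfaces. In \S\ref{s3}, a
$2$-adic argument proves the Morton--Vivaldi conjecture in cases of the
opposite kind, where the multiplier may be fixed and the period is a large
prime.

\section{Parabolic Orbits.}\label{s1}

Suppose that $g_b$ has a parabolic orbit $\{w_1,\ldots,w_h\}$ of period $h$.
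There can be only one, since each parabolic orbit attracts a critical point
\cite[\S10]{M1}. Its multiplier is
$$ \mu~=~u^{n-1}~,\qquad{\rm where}\qquad u~=~w_1w_2\cdots w_h~. $$
If $\mu$ is a primitive $m$-th root of unity, then the ray period is $r=hm$.

For $\omega^{n-1}=1$, the rotation $w\mapsto\omega w$ conjugates $g_b$ to
$g_{\omega b}$, and replaces $u$ by $\omega^hu$. Hence the
\textbf{\textit{reduced multiplier}}
$$ \nu~=~u^{(n-1)/\delta}~,\qquad{\rm where}\qquad \delta~=~\gcd(h,\,n-1)~, $$
depends only on $\widehat b$. It is a preferred $\delta$-th root of $\mu$.

\begin{lem}\label{l-inv}
The order of the root of unity $\nu$ depends only on the Galois conjugacy class
of $\widehat b$. For given $n$ and $h$, every root of unity $\nu$ with
$\nu^\delta\ne1$ occurs.
\end{lem}

As an example, take $n=3$ and $h=2$. Subtracting and adding the equations
$3w_2=w_1^3+b$ and $3w_1=w_2^3+b$, we find that $(w_1+w_2)^2=u-3$ and
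$b=(w_1+w_2)(u+3)$. Thus
$$ \widehat b~=~(u-3)(u+3)^2~,\qquad \nu~=~u~,\qquad \mu~=~u^2~. $$
Let $\rho$ be a primitive cube root of unity. The choices $u=\rho$ and $u=-\rho$
give two maps with period $2$, ray period $6$, and even the same multiplier.
The two values of $\widehat b$ lie in $\Q(\rho)$, with norms $7^2\cdot13$ and
$7\cdot13^2$. \emph{Therefore they are not Galois conjugate.}

Here is the main result.

\begin{theorem}\label{t-main}
There is an effectively computable absolute constant $C$ with the following
property. Let $g_b$ and $g_{b'}$ be parabolic maps of degree $n$, with the same
period $h$ and the same ray period $hm$, where
$$ m~\ge~C\,n^{50h}~. $$
Then $\widehat b$ and $\widehat b'$ are Galois conjugate over $\Q$ if and only
if the reduced multipliers $\nu$ and $\nu'$ have the same order.
\end{theorem}

\begin{coro}\label{c-count}
For $m\ge2$, the number of Galois orbits of invariants $\widehat b$ with period
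$h$ and ray period $hm$ is at least the number of divisors of $\delta$ which are
prime to $m$. Equality holds if $m\ge Cn^{50h}$. In this range, Milnor's
question has a positive answer if and only if every prime factor of
$\gcd(h,n-1)$ divides $m$.
\end{coro}

In the quadratic case, the parameters with period $h$ and ray period $r$ are
the roots of a separable polynomial $\Delta_{r,h}$ with rational coefficients
\cite{MV}. The Morton--Vivaldi conjecture says that it is always irreducible.

\begin{coro}\label{c-quad}
The polynomial $\Delta_{hm,h}$ is irreducible over $\Q$ whenever
$m\ge C\,2^{50h}$. In particular, if $r$ is large, then $\Delta_{r,h}$ is
irreducible for every divisor $h$ of $r$ with $h\le(\log_2r)/51$.
\end{coro}

\begin{rem}
The conjecture was known for $h\le2$ by \cite{MV}, and for $h=3$ by Koizumi,
Murakami, Sano and Takehira \cite{KMST}. The latter authors also showed that
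irreducibility modulo a prime $p\nmid m$ implies irreducibility over $\Q$ with
$mp^e$ in place of $m$. This yields sparse families, such as $h=4$ with
$m=2\cdot11^e$.

The closest general result is the cyclotomic Hilbert irreducibility theorem of
Dvornicich and Zannier \cite{DZ}, which rests on Loxton's theorem on sums of
roots of unity. Applied to the function $u$, it would give Theorem~\ref{t-main}
for each fixed $n$ and $h$ with an unspecified finite set of exceptions.
Theorem~\ref{t-gen} below is a quantitative form of their theorem over
$\Q(\zeta)$, with a polynomial bound and a different proof. No attempt has been
made to optimize the exponents.
\end{rem}

\section{Proofs.}\label{s2}

We begin with a statement about arbitrary curves. Let $F_1,\ldots,F_N$ belong to
$\Z[t,x]$, where $x=(x_1,\ldots,x_N)$. Choose integer polynomials $Q_{jl}$ with
$$ F_j(t,x)-F_j(t,x')~=~\sum_l Q_{jl}(t,x,x')\,(x_l-x'_l)~, $$
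and form the classical Bezoutian $W=\det(Q_{jl})$. Then
\begin{equation}\label{e-bez}
W(t,x,x')=0\quad\hbox{if $(t,x)$ and $(t,x')$ are distinct common zeros of the
$F_j$,}
\end{equation}
while $J(t,x)=W(t,x,x)$ is the Jacobian determinant with respect to $x$.

Let $X$ be an absolutely irreducible curve, defined over $\Q$ and closed in
$(t,x)$-space, on which all of the $F_j$ vanish. Assume the following, for some
numbers $E,M\ge1$.
\begin{itemize}
\item[(a)] The functions $x_l$ on $X$ are integral over $\Z[t]$.
\item[(b)] There is no prime $p$ such that $t$ is a $p$-th power in $\C(X)$.
\item[(c)] The set $\Sigma$ of values of $t$ at the zeros of $J$ on $X$ has at
most $E-1$ elements.
\item[(d)] We have $|W(\tau,x,x')|\le M$ whenever $|\tau|=1$, and $x,x'$ are the
$x$-coordinates of two points of $X(\C)$ at which $|t|\le\exp(1/E)$.
\end{itemize}

\begin{theorem}\label{t-gen}
Let $\zeta$ be a root of unity of order $k\ge3$. If the points of $X$ with
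$t=\zeta$ are not all conjugate over $\Q(\zeta)$, then
$$ k~\le~C_1\,E\,M^6\,(\log k)^4~, $$
where $C_1$ is an effectively computable absolute constant.
\end{theorem}

The idea is as follows. A splitting of the fiber gives a divisor of degree zero
lying over the primitive $k$-th roots of unity. Think of it as a system of
electric charges. The Hodge index theorem bounds the energy per charge in terms
of $\log M$. The same bound holds on an auxiliary curve where the $j$-th and
$(j+s)$-th roots of unity have become neighbors. However, on averaging over $s$,
the energy per charge turns out to be at least about $\frac13\log(k/E)$.
(The use of the Hodge index theorem, with Green functions of domains, to prove
connectedness statements is due to Bost \cite{Bos}.)
\medskip

Here are the facts that we need. Let $K$ be a number field, and let
$\mathcal Y$ be a normal projective arithmetic surface over its ring of integers
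$\mathcal O_K$, with absolutely irreducible generic fiber. The Riemann surface
$\mathcal Y(\C)$ has one component for each embedding $K\to\C$. An
\textbf{\textit{arithmetic divisor}} $\widehat D=(D,G)$ consists of a Weil
divisor with real coefficients and a real function on $\mathcal Y(\C)$, with
logarithmic poles along $D$, invariant under complex conjugation. We require
that $G+a\log|y|$ be Lipschitz near each point, where $y$ is a local parameter
and $a$ is the multiplicity of $D$ there. We also require that
$\omega=\delta_D+\frac1{2\pi}\nabla^2G$ be a signed measure.

There is a symmetric bilinear pairing on arithmetic divisors, which annihilates
the principal ones $({\rm div}\,f,\,-\log|f|)$. If $D$ and $D'$ have no common
component, and $G$ is bounded on the support of $\omega'$, then
\begin{equation}\label{e-int}
\widehat D\cdot\widehat D'~=~(D\cdot D')+G'(D)+\int G\,d\omega'~.
\end{equation}
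Here $G'(D)$ is the sum over the complex points of $D$, with multiplicities.
The term $(D\cdot D')$ is the sum of Mumford's local intersection numbers, each
multiplied by the logarithm of the order of the residue field. It is
non-negative for effective divisors. The \emph{Hodge index theorem} asserts that
\begin{equation}\label{e-hodge}
\widehat D\cdot\widehat D~\le~0\quad\hbox{if $D$ has degree zero on the generic
fiber.}
\end{equation}
This is due to Faltings \cite{F} and Hriljac \cite{Hr}. For normal surfaces and
Green functions which need not be smooth, see \cite[\S5]{Bos}, and also
\cite{BC}.
\medskip

{\bf Proof of Theorem~\ref{t-gen}.} All implied constants will be absolute and
effective. Set
$$ L~=~\big\lfloor(\varphi(k)/E)^{1/3}\big\rfloor~,\qquad
\kappa~=~\sum_{p\mid k}\frac{\log p}{p-1}~. $$
Since $e^\kappa=O(\log k)$ and $k/\varphi(k)=O(\log k)$, we may assume that
$L\ge8$, and it suffices to prove that
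\begin{equation}\label{e-goal}
\log L~\le~2\log M+\kappa+O(1)~.
\end{equation}

{\it Step 1. The charges.} By (a), the map $t$ from $X$ to the affine line is
finite, say of degree $d$. Over the complement of $\Sigma$, the curve is smooth
and $t$ is unramified. The set $\Sigma$ is Galois invariant with fewer than
$\varphi(k)$ elements, so it contains no primitive $k$-th root of unity.

Let $S$ be the set of all $d\varphi(k)$ points lying over the primitive $k$-th
roots of unity. By hypothesis, $S$ is the disjoint union of two non-empty
$\Gal(\overline\Q/\Q)$-invariant sets $A$ and $B$. Each of the $\varphi(k)$
fibers contains the same number $\theta d$ of points of $B$, and we may assume
that $\theta\le1/2$. Define $Z=1-\theta$ on $B$ and $Z=-\theta$ on $A$. Then $Z$
has sum zero on each fiber, and
$$ \|Z\|^2~=~\sum_{\alpha\in S}Z(\alpha)^2~=~\theta(1-\theta)\,|S|~\ge~|B|/2~. $$

{\it Step 2. The auxiliary curves.} Let $1\le s<L$. Write $s=\sigma s'$ and
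$k=\sigma k'$, where $\sigma=\gcd(s,k)$. Choose an integer $v$ prime to $k$, and
an integer $q$, with $vs'=1+qk'$. Let $K=\Q(\eta)$, where $\eta$ is a primitive
$\sigma$-th root of unity. Let $Y_s$ be the smooth projective curve over $K$
obtained from $X$ by adjoining a function $\Lambda$ with
$$ \Lambda^{s'}~=~\eta^q\,t~. $$
It is absolutely irreducible, by (b) and Kummer theory. Let $\mathcal Y_s$ be
the normalization, in $K(Y_s)$, of the projective $\Lambda$-line over
$\mathcal O_K$.

The primitive $k$-th roots of unity $\Lambda_0$ with $\Lambda_0^{k'}=\eta^v$
form a full set of conjugates over $K$. Let $P$ be their minimal polynomial.
Such a $\Lambda_0$ can be written uniquely as $\tau^v$, where $\tau$ is a
primitive $k$-th root of unity with $\tau^{k'}=\eta$. At any point where
$\Lambda=\Lambda_0$ we have $t=\tau^{vs'-qk'}=\tau$. Letting the embedding of
$K$ vary, we see that \emph{the zeros of $P(\Lambda)$ in $\mathcal Y_s(\C)$
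project bijectively onto $S$.} These zeros are simple.

We can therefore regard $A$, $B$ and $S=A+B$ as horizontal divisors on
$\mathcal Y_s$. Since $P$ is monic and $\Lambda$ is a finite morphism,
${\rm div}\,P(\Lambda)=S-S_\infty$, where $S_\infty$ is supported on
$\Lambda=\infty$ and is disjoint from $S$.

Around each root $\Lambda_0$, consider the disk $\Lambda=\Lambda_0\exp(y/k')$
with $|y|<1$. For a given embedding of $K$, these disks are disjoint. Let
$\Omega\subset\mathcal Y_s(\C)$ be the union of their preimages. On $\Omega$ we
have $|t|\le\exp(s/k)\le\exp(1/E)$.

Let $G_A$ and $G_B$ be the Green functions of $\Omega$ with poles at $A$ and $B$
respectively, extended by zero outside $\Omega$. They are non-negative, and
their sum $G_S$ is equal to $-\log|y|$ on $\Omega$. By the gradient estimate for
harmonic functions, they are therefore Lipschitz near $\partial\Omega$. They are
also subharmonic there. Thus we obtain arithmetic divisors $\widehat A$,
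$\widehat B$ and $\widehat S=\widehat A+\widehat B$, whose measures are
supported on $\partial\Omega$. Put
$$ \widehat Z~=~(1-\theta)\widehat B-\theta\widehat A~=~\widehat B-\theta\widehat S~. $$

{\it Step 3. An upper bound, independent of $s$.} We will show that
\begin{equation}\label{e-upper}
-\widehat Z\cdot\widehat Z~\le~(2\log M+\kappa)\,\|Z\|^2~.
\end{equation}
Sum the polynomials $W(\zeta,x,x(\beta))$ over all $\beta\in B$ with
$t(\beta)=\zeta$. By (a) and Galois invariance, the result has coefficients in
$\Z[\zeta]$. Write it as $H(\zeta,x)$ with $H\in\Z[t,x]$. By (\ref{e-bez}) and
conjugation, $H=0$ on $A$, while $H=J\ne0$ on $B$. By (a), the function $H$ is
regular on $\mathcal Y_s$ away from $S_\infty$. Thus ${\rm div}\,H-A$ is
effective near $B$, and
$$ (A\cdot B)~\le~({\rm div}\,H\cdot B)~=~\sum_{\beta\in B}\log|J(\beta)|~. $$

Now fix $\beta\in B$, with $t(\beta)=\tau$. On the component of $\Omega$
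containing $\beta$, the holomorphic function $W(\tau,x,x(\beta))$ vanishes at
the points of $A$, and is bounded by $M$. The maximum principle, applied to the
subharmonic function $G_A+\log|W(\tau,x,x(\beta))|$, gives
$$ G_A(\beta)+\log|J(\beta)|~\le~\log M~. $$
Since $G_B$ vanishes on $\partial\Omega$, it follows from (\ref{e-int}) that
$$ \widehat A\cdot\widehat B~\le~|B|\log M~\le~2\,\|Z\|^2\log M~. $$

Next, $\widehat S$ differs from $(S_\infty,\,G_S+\log|P(\Lambda)|)$ by a
principal divisor. Hence
$$ \widehat B\cdot\widehat S~=~\sum_{\beta\in B}\log\frac{|P'(\Lambda(\beta))|}{k'}~. $$
The number $P'(\Lambda_0)$ generates the different of $\Q(\zeta)$ over $K$. The
root discriminant of $\Q(\zeta)$ is $k\prod_{p\mid k}p^{-1/(p-1)}$, and that of
$K$ is given by the same formula with $\sigma$ in place of $k$. Therefore
$$ \widehat B\cdot\widehat S~=~-\kappa_s|B|~,\qquad{\rm where}\qquad
\kappa_s~=\sum_{p\mid k,\ p\nmid\sigma}\frac{\log p}{p-1}~\le~\kappa~. $$
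Likewise $\widehat S\cdot\widehat S=-\kappa_s|S|$. Using
$\widehat B\cdot\widehat B=\widehat B\cdot\widehat S-\widehat A\cdot\widehat B$,
we get
$$ -\widehat Z\cdot\widehat Z~=~\widehat A\cdot\widehat B+\kappa_s\|Z\|^2~, $$
which proves (\ref{e-upper}).
\smallskip

{\it Step 4. A test function.} Remove $\Sigma\cup\{1\}$ from the unit circle,
and number the $d$ branches of $t^{-1}$ over each remaining arc. For $j\in\Z/k$
prime to $k$, the values of $Z$ over $e^{2\pi ij/k}$ then form a vector
$Z(j)\in\R^d$. Put $Z(j)=0$ for all other $j$.

Call $j$ \textbf{\textit{good}} if the disk
$$ D_j~=~\big\{\exp(2\pi ij/k+\xi)~:~|\xi|\le7\pi L^2/k\big\} $$
is disjoint from $\Sigma\cup\{1\}$. (This is an embedded disk, since
$k>L^3\ge8L^2$.) Any point lies in at most $7L^2+1$ of the $D_j$, so all but at
most $8EL^2$ indices are good. Write $Z=Z'+Z''$, where $Z'$ is supported on the
good indices and $Z''$ on the others. This decomposition does not depend on $s$,
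and
\begin{equation}\label{e-bad}
\|Z''\|^2~\le~\frac{8EL^2}{\varphi(k)}\,\|Z\|^2~\le~\frac8L\,\|Z\|^2~.
\end{equation}

Call a point $\alpha\in S$ good if it lies over $e^{2\pi ij/k}$ with $j$ good.
The branch of $t^{-1}$ on $D_j$ through such a point lifts to
$\mathcal Y_s(\C)$. This gives a chart centered at $\alpha$, with coordinate
$y=y_\alpha=k\xi/s$, which includes the disk $|y|\le7\pi L$. In this chart
$$ t~=~t(\alpha)\exp(sy/k)\qquad{\rm and}\qquad\Lambda~=~\Lambda(\alpha)\exp(y/k')~. $$
The equation $\Lambda^{k'}=\eta^v$ holds just at the points $y=2\pi il$ with
$l\in\Z$. At such a point, $t=e^{2\pi i(j+ls)/k}$ and $\Lambda=t^v$. So the
point belongs to $S$ exactly when $j+ls$ is prime to $k$. It lies on the branch
with the same number as $\alpha$, and its charge is the corresponding entry of
$Z(j+ls)$. Within the chart, $\Omega$ consists of the unit disks about these
points of $S$. The measure $\omega_Z$ of $\widehat Z$ is obtained by spreading
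each charge uniformly over the boundary of its disk.

Now define
$$ \chi(y)~=~\log^+\frac{2\pi L}{\max(|y|,1)}\qquad{\rm and}\qquad
\psi~=\sum_{\alpha\ {\rm good}}Z(\alpha)\,\chi(y_\alpha)~, $$
where each summand is extended by zero outside its chart. Note that
$\frac1{2\pi}\nabla^2\chi$ is the uniform probability measure on $|y|=2\pi L$
minus the one on $|y|=1$. Since $A$, $B$ and $\Sigma$ are invariant under
complex conjugation, so is $\psi$. Thus $(0,\psi)$ is an arithmetic divisor.
Denote its measure by $\omega_\psi$. Applying (\ref{e-hodge}) to
$\widehat Z+(0,\psi)$, and using (\ref{e-upper}), we obtain
\begin{equation}\label{e-Is}
I_s~:=~2\int\psi\,d\omega_Z+\int\psi\,d\omega_\psi~\le~(2\log M+\kappa)\,\|Z\|^2~.
\end{equation}

To compute $I_s$, let $U(l)$ and $V(l)$ be the mean values of $\chi$ on the
circles with center $2\pi il$ and with radius $1$ and $2\pi L$ respectively.
These are even non-negative functions of $l\in\Z$, vanishing for $|l|\ge2L$. For
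every $y$ we have
$$ \sum_l\chi(y+2\pi il)~\le~2\log(2\pi L)+2\sum_{l=1}^L\log(L/l)~=~O(L)~. $$
Hence
\begin{equation}\label{e-UV}
U(0)~=~\log(2\pi L)~,\qquad \sum_l\big(U(l)+V(l)\big)~=~O(L)~.
\end{equation}

For $f,f':\Z/k\to\R^d$, write
$\langle f,f'\rangle_l=\sum_jf(j)\cdot f'(j+l)$, and let
$R_f(l)=\langle f,f\rangle_l$. If a component of $\Omega$, or the support of some
$\chi(y_\beta)$, meets the support of $\chi(y_\alpha)$, then by unique path
lifting it lies within the chart at $\alpha$. Consequently
$$ \int\psi\,d\omega_Z=\sum_lU(l)\,\langle Z',Z\rangle_{ls}~,\qquad
\int\psi\,d\omega_\psi=\sum_l\big(V(l)-U(l)\big)R_{Z'}(ls)~. $$
Since $U$ is even, this gives
\begin{equation}\label{e-form}
I_s~=~\sum_lU(l)\big(R_Z(ls)-R_{Z''}(ls)\big)+\sum_lV(l)\,R_{Z'}(ls)~.
\end{equation}

{\it Step 5. Averaging.} Average over $s=1,\ldots,L-1$ with the Fej\'er weights
$2(L-s)/(L^2-L)$, which have sum one. For every $f$ and $l$ we have
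$$ L\,R_f(0)+2\sum_{s=1}^{L-1}(L-s)R_f(ls)~=~
\sum_j\Big|\sum_{s=0}^{L-1}f(j+ls)\Big|^2~\ge~0~. $$
So the average of $R_f(ls)$ is at least $-\|f\|^2/(L-1)$.

In (\ref{e-form}), the term $U(0)R_Z(0)$ is equal to $\log(2\pi L)\|Z\|^2$. By
(\ref{e-UV}), the other terms involving $R_Z$ or $R_{Z'}$ have a total average
of at least $-O(\|Z\|^2)$. The terms involving $R_{Z''}$ have sum $O(\|Z\|^2)$,
by (\ref{e-bad}) and (\ref{e-UV}), since $|R_{Z''}|\le\|Z''\|^2$. Hence there is
some $s$ with
$$ I_s~\ge~\big(\log L-O(1)\big)\,\|Z\|^2~. $$
Together with (\ref{e-Is}), this proves (\ref{e-goal}).\QED
\bigskip

To apply this theorem, take $x=(b,w_1,\ldots,w_h)$, with the $h+1$ polynomials
$$ w_j^{\,n}+b-n\,w_{j+1}\quad(j\in\Z/h)\qquad{\rm and}\qquad w_1\cdots w_h-t~. $$
For the $Q_{jl}$, take the divided differences obtained by changing one variable
at a time. Let $X$ be the Zariski closure of the set of solutions of exact
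period $h$. This is the dynatomic curve. It is defined over $\Q$, and is
absolutely irreducible. (See Bousch \cite{Bou} for $n=2$, and Lau and Schleicher
\cite{LS} or Morton \cite{Mo} for all $n$.)

\begin{lem}\label{l-X}
This curve satisfies {\rm(a)--(d)}, with $E=n^{3h}$ and $M=n^{7h}$.
\end{lem}

{\bf Proof.} According to \cite[Theorem 1.1]{M2}, the parameter $b$ and the
points of any periodic orbit are integral over $\Z[\mu]$, where $\mu$ is the
multiplier. Applying this at a complex point of $X$ which is generic over $\Q$,
with $\mu=t^{n-1}$, we get (a).

Choose a parameter for which the critical point has period $h$, and consider the
point of $X$ above it with $w_1=0$. Since the multiplier is not $1$, the first
$h$ equations have non-zero Jacobian with respect to the $w_j$, and $b$ is a
local coordinate. Furthermore $dw_1/db=\partial g_b^{\circ h}(0)/\partial b$.
This is non-zero by Gleason's argument: in the normal form $z^n+c$, the
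parameter is an algebraic integer, and the corresponding derivative is congruent
to $1$ modulo $n$. The other $w_j$ do not vanish, so $t$ has a simple zero at
this point. This proves (b), and also shows that $J\ne0$ there.

The projection of $X$ to $x$-space is an isomorphism onto a curve of degree at
most $n^h$, and $J$ is a polynomial in $x$ of degree at most $nh$. By B\'ezout's
theorem, $|\Sigma|\le hn^{h+1}<n^{3h}$. This proves (c).

Finally, suppose that $|t|\le\exp(1/E)\le n^{1/(n-1)}$. Then $|w_j|^{n-1}\le n$
for some $j$. If $R=\max|w_l|$, it follows that
$$ |b|~\le~nR+|w_j|^n~\le~2nR~,\qquad{\rm hence}\qquad R^n~\le~nR+|b|~\le~3nR~. $$
Thus $R^{n-1}\le3n$ and $R\le6$. In each of the first $h$ rows of $(Q_{jl})$,
the sum of the absolute values is then at most $3n^2+n+1\le4n^2$. In the last
row it is at most $h\,6^{h-1}$. Therefore
$$ |W|~\le~(4n^2)^h\,h\,6^{h-1}~\le~(32\,n^2)^h~\le~n^{7h}~, $$
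which proves (d).\QED
\medskip

{\bf Proof of Lemma~\ref{l-inv}.} An automorphism $\gamma$ of $\overline\Q$
carries the parabolic orbit of $g_b$ to that of $g_{\gamma(b)}$. So the reduced
multiplier attached to $\gamma(\widehat b)$ is $\gamma(\nu)$, which has the same
order as $\nu$.

By (a), the function $t$ takes every complex value on $X$. At a point of $X$
with period less than $h$, distinct fixed points of $g_b^{\circ h}$ have merged,
so the derivative $t^{n-1}$ is equal to $1$. Thus every $u$ with $u^{n-1}\ne1$
comes from an orbit of period exactly $h$.\QED
\medskip

{\bf Proof of Theorem~\ref{t-main}.} The condition is necessary by
Lemma~\ref{l-inv}. Conversely, suppose that $\nu$ and $\nu'$ have the same
order. After replacing $b'$ by a conjugate, we may assume that $\nu=\nu'$. Then
$u/u'$ is a root of unity of order dividing $(n-1)/\delta$, so it is equal to
$\omega^h$ for some $\omega$ with $\omega^{n-1}=1$. Replacing $b'$ by
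$\omega b'$, we may assume that $u=u'$.

The two orbits now give two points of $X$ over the same root of unity $u$, whose
order $k$ is a multiple of $m$. If these points are not conjugate, then
Theorem~\ref{t-gen} and Lemma~\ref{l-X} give $k\le C_1n^{45h}(\log k)^4$. Since
$(\log k)^4=O(k^{1/10})$, this implies that $m\le k<Cn^{50h}$ for a suitable
absolute constant $C$.\QED
\medskip

{\bf Proof of the Corollaries.} The power $\nu^\delta$ has order $m$ exactly when
the order of $\nu$ satisfies the following conditions. For a prime $p\mid m$,
its $p$-part must be that of $m\delta$. For $p\nmid m$, its $p$-part can be any
power of $p$ which divides $\delta$. So the possible orders correspond to the
divisors of $\delta$ prime to $m$, and Corollary~\ref{c-count} follows from
Lemma~\ref{l-inv} and Theorem~\ref{t-main}. For $n=2$ we have $\delta=1$ and
$\widehat b=4c$, which gives Corollary~\ref{c-quad}.\QED

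\section{Quadratic Orbits of Prime Period.}\label{s3}

Theorem~\ref{t-main} says nothing when $m$ is fixed and $h$ is large. For certain
periods, this range can be reached by reduction modulo $2$. From now on $n=2$,
so that $b=4c$.

\begin{theorem}\label{t-prime}
Let $h\ge11$ be a prime such that $2$ is a primitive root modulo $h$, and let
$m\ge2$ be any power of $2$. Then $\Delta_{hm,h}$ is irreducible over $\Q$.
\end{theorem}

The degree of this polynomial is $\varphi(m)(2^{h-1}-1)$, by
\cite[Corollary 3.3]{MV}. As an example, for $h=11,\,13,\,19,\,29,\,37,\ldots$,
every parameter at which an orbit of period $h$ undergoes period doubling has
degree exactly $2^{h-1}-1$ over $\Q$.

Hooley \cite{Ho} proved that there are infinitely many such primes $h$, assuming
the generalized Riemann hypothesis. An unconditional proof is given in the
recent preprint \cite{O}. Neither result is needed for the theorem itself.

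The proof uses the Carlitz module, whose relation to periodic points goes back
to work of Morton. Its first half is an Eisenstein argument. (Compare the
treatment of critically preperiodic parameters by Goksel, and by Buff, Epstein
and Koch, described in \cite{BEK}.)
\medskip

{\bf Proof of Theorem~\ref{t-prime}.} Fix an embedding
$\overline\Q\subset\overline\Q_2$, and let $v$ be the valuation with $v(2)=1$.
A congruence with no modulus is taken modulo the maximal ideal. Put $N=2^{h-1}$.
It is enough to show that every root $b$ has degree greater than
$\varphi(m)(N-1)/2$.

The fixed points $a$ and $a'$ of $g_b$ satisfy $a+a'=2$ and $aa'=b$. In the
coordinate $z=(w-a)/2$, the map becomes
$$ f(z)~=~z^2+az~. $$
Exchanging $a$ and $a'$ replaces $z$ by $z+a-1$. Since $b$ is an algebraic
integer, so are $a$ and the points $z_j$ of the parabolic orbit, where
$j\in\Z/h$. The multiplier satisfies
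\begin{equation}\label{e-mu}
\mu~=~\prod_j(a+2z_j)~\equiv~a^h+2a^{h-1}\sum_jz_j\pmod4~.
\end{equation}
Also $v(\mu-1)=\varepsilon$, where $\varepsilon=1/\varphi(m)\le1$. In particular
$a^h\equiv1$, and $b\equiv a^2$.
\smallskip

{\it Case 1. Some conjugate of $b$ is not congruent to $1$.} We may assume that
it is $b$ itself. Then $a$ reduces to a root of $\Phi(T)=1+T+\cdots+T^{h-1}$,
which is irreducible over $\F_2$ by hypothesis.

Modulo $2$, the polynomial $f$ is additive, and defines the Carlitz module over
$\F_2[a]$. The Carlitz polynomial attached to an irreducible element of degree
$h-1$ is congruent to $z^N$ modulo that element \cite[Chapter 12]{R}. For
$\Phi$, this says that $z+f(z)+\cdots+f^{\circ(h-1)}(z)$ is congruent to $z^N$
modulo the ideal $(2,\Phi(a))$. Substituting $f(z)-z$ for $z$, we obtain
\begin{equation}\label{e-car}
f^{\circ h}(z)-z~\equiv~z^N(z+a-1)^N\pmod{(2,\Phi(a))}~.
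\end{equation}

After exchanging $a$ and $a'$ if necessary, we therefore have $v(z_j)>0$ for all
$j$. By (\ref{e-mu}), $v(a^h-\mu)>1$, so that
$v(\Phi(a))=v(a^h-1)=\varepsilon$. Consider the polynomial
$(f^{\circ h}(z)-z)/z$. Its constant term $a^h-1$ has valuation $\varepsilon$.
By (\ref{e-car}), all coefficients in degrees less than $N-1$ have valuation at
least $\varepsilon$, while the coefficient of $z^{N-1}$ is a unit. The Newton
polygon shows that
$$ v(z_0)~=~\frac1{\varphi(m)(N-1)}~. $$

Now $a$ is the only fixed point with $v(w_0-a)>1$, so both $a$ and $z_0$ belong
to $\Q_2(b,w_0)$. This field thus has residue degree at least $h-1$, and
ramification index at least $\varphi(m)(N-1)$. Since the parabolic orbit is
unique, $w_0$ has degree at most $h$ over $\Q_2(b)$. Hence $b$ has degree at
least $(1-1/h)\,\varphi(m)(N-1)$, as required.
\smallskip

{\it Case 2. Every conjugate of $b$ is congruent to $1$.} We will show that this
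is impossible. Let $a_0$ be the power of $\mu$ with $a_0^h=\mu$, and let
$b_0=2a_0-a_0^2$. Then $a\equiv a'\equiv a_0\equiv1$. Let $s=\sum z_j$, and let
$s'=s+h(a-1)$ be the corresponding sum for $a'$. Since $h$ is odd, (\ref{e-mu})
implies that
$$ v(a-a_0)\ge1+\min(v(s),1)\qquad{\rm and}\qquad v(a'-a_0)\ge1+\min(v(s'),1)~. $$
Summing the equations $z_{j+1}=z_j^2+az_j$ shows that
$ss'\equiv s^2+(a-1)s\equiv0$ modulo $2$. It follows that
$b-b_0=(a-a_0)(a'-a_0)$ has valuation at least $3$. This applies to every
conjugate of the pair $(b,\mu)$, so $(b-b_0)/8$ is an algebraic integer.

Let $d$ be the degree of $b$ over $\Q(\mu)$. The discriminant of its minimal
polynomial is then a non-zero multiple of $8^{d(d-1)}$. On the other hand, the
inequality $|c^2+c|\le2$ on the Mandelbrot set shows that all complex conjugates
of $b$ lie in the disk $|b+2|\le6$. By Hadamard's inequality, every conjugate of
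this discriminant has absolute value at most $d^d\,6^{d(d-1)}$. Thus
$(4/3)^{d-1}\le d$, which implies that $d\le8$.

Since $\Q_2(\mu)$ is totally ramified, the field $\Q_2(\mu,b)$ has residue degree
$l\le8$. A Frobenius automorphism over this field rotates the parabolic orbit.
Setting $y_j=z_{j+1}-z_j=(w_{j+1}-w_j)/2$, we conclude that
$y_0^{2^l}\equiv y_q$ for some $0\le q<h$. Note that
$$ y_{j+1}~=~y_j\,(y_j+2z_j+a)\qquad{\rm and}\qquad\sum_jy_j~=~0~. $$
If $y_0\equiv0$, then every ratio $y_j/y_0$ is congruent to $1$. These $h$ ratios
could not have sum zero, since $h$ is odd. So $y_0\not\equiv0$.

Let $T$ act on the residue field by $y\mapsto y^2+y$. Then squaring is $T+1$, and
$y_j\equiv T^jy_0$. The non-zero residue of $y_0$ is annihilated both by the
irreducible polynomial $\Phi(T)$ and by $(T+1)^l+T^q$. The second polynomial is
non-zero of degree at most $h-1$, so the two must be equal in $\F_2[T]$. But the
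first has $h\ge11$ terms, while the second has at most $l+2\le10$.\QED

\begin{rem}[What remains open]
These results do not prove the whole Morton--Vivaldi conjecture. For a general
period they leave out the values $m<C\,2^{50h}$, including the primitive case
$m=1$. Nor do they bear on Milnor's companion question about periodic critical
orbits. In view of Lemma~\ref{l-inv}, the parabolic question should now be put as
follows.
\end{rem}

\begin{quote}
{\it In each degree, is the Galois conjugacy class of a parabolic invariant
$\widehat b$ always determined by the period $h$ together with the order of the
reduced multiplier $\nu$?}
\end{quote}

\bigskip
\end{document}
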